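# Complete ionization of the delta-function atom beyond periodic and generic forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional Schrödinger equation with a delta potential whose strength is an arbitrary bounded function of time. We give a necessary and sufficient condition for the weighted $t^{-3/2}$ dispersive estimate. The condition holds for every nonconstant finite sum of harmonics, with arbitrary amplitudes and arbitrary, possibly incommensurate, frequencies. It also holds on an open dense subset of $L^\infty$. For periodic forcing we replace the genericity hypothesis of Costin, Costin, Lebowitz and Rokhlenko by an exact criterion. Every nonconstant periodic profile ionizes completely outside a discrete set of frequencies, and outside a discrete set of amplitudes.

## 1. Introduction

Consider
$$i\partial_t\psi=-\partial_x^2\psi-2a(t)\delta(x)\psi,\qquad \psi(0)=\phi\in L^2(\mathbb R),\tag{1}$$
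where $a=1+\eta$ is real, bounded and measurable. The survival probability of the bound state $u_b=e^{-|x|}$ is $P(t)=|\langle\psi(t),u_b\rangle|^2$. *Complete ionization* means that $\|\psi(t)\|_{L^2(-L,L)}\to0$ as $t\to\infty$ for all $\phi$ and $L$. It implies $P(t)\to0$.

### Previous results

Costin, Costin, Lebowitz and Rokhlenko [1] proved $P(t)\to0$ for periodic $\eta=\sum_{n\ne0}C_ne^{in\omega t}$ satisfying
$$(1,0,0,\dots)\in\overline{\operatorname{span}}\,\{(C_{n+1},C_{n+2},\dots):n\ge0\}\subset\ell^2.\tag{g}$$
They also found Poisson-kernel profiles for which ionization fails.

For $\eta=r\sin\omega t$, a full expansion with $P(t)=O(t^{-3})$ is given in [2]. Periodic point interactions were treated in three dimensions under the same condition (g) [3], and in two dimensions for a single harmonic [4]. For regular periodic potentials, [5, 6] reduce ionization to the absence of Floquet eigenvalues.

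Less is known without periodicity:

- Small periodic and almost periodic perturbations cause decay under a Fermi golden rule condition [7, 8].
- For large quasi-periodic potentials, local decay is known in high dimensions, on the scattering subspace only [9].
- For general time-dependent potentials in one dimension, solutions split into a free wave and a weakly bound part, which need not vanish [10].
- Pillet [11] proved ionization results for Markovian potentials.

To my knowledge, complete ionization in (1) at arbitrary amplitude was not known even for $\eta=r_1\cos t+r_2\cos\sqrt2\,t$.

### New results

Write $\langle x\rangle=1+|x|$, $\rho(t)=\langle t\rangle^{-3/2}$ and $X=L^2(\mathbb R,\rho\,dt)$. Let $\hat f(\xi)=\int e^{-i\xi t}f\,dt$ and $\operatorname{spec}f=\operatorname{supp}\hat f$. Put
$$\kappa(\xi)=\sqrt\xi\quad(\xi\ge0),\qquad \kappa(\xi)=-i\sqrt{|\xi|}\quad(\xi<0).$$
Let $K$ be the Fourier multiplier $1/(1+\kappa)$. We show in §2 that $K$ is convolution with an integrable function supported in $[0,\infty)$, and that it is bounded on $X$.

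A *right limit* of $a$ is a weak-* limit in $L^\infty(\mathbb R)$ of translates $a(\cdot+s_n)$ with $s_n\to+\infty$. A *dark state* for a real $b\in L^\infty(\mathbb R)$ is a nonzero $w\in X$ such that $f=(1+b)w$ satisfies
$$w=Kf,\qquad \operatorname{spec}f\subset[0,\infty).$$
Informally, $w$ is the value at $x=0$ of a solution with coupling $b$ that never radiates.

Let $U(t,s;x,y)$ be the kernel of the propagator of (1).

**Theorem 1.** *For real $a\in L^\infty(0,\infty)$ the following are equivalent.*

(i) *No right limit of $a$ has a dark state.*

(ii) *The operator $A=I-K(1+a)$ is bounded below on $L^2(0,\infty)$.*

(iii) *$|U(t,s;x,y)|\le C\langle x\rangle\langle y\rangle(t-s)^{-3/2}$ for all $t>s\ge0$ and all $x,y$.*

*In this case we call $a$ **uniformly ionizing**. Complete ionization then holds, and for each $\phi$ there is $\phi_+\in L^2$ with $\|\psi(t)-e^{it\partial_x^2}\phi_+\|_2\to0$. If also $\langle x\rangle\phi\in L^1$, then $P(t)=O(t^{-3})$ and*
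$$\psi(t,0)=t^{-3/2}\big(\Lambda(\phi)u(t)+o(1)\big).\tag{2}$$
*Here $\Lambda$ is a nonzero linear functional, and $u$ is bounded, independent of $\phi$, and does not tend to $0$. Thus the exponent $3/2$ is sharp.*

Estimate (iii) has the same form as the estimate for static nonresonant potentials in [12].

Let $\mathcal E$ be the set of real $b\in L^\infty(\mathbb R)$ such that $\Theta b\in H^\infty(\mathbb C_+)$ for some inner function $\Theta$ with no factor $e^{i\varepsilon z}$, $\varepsilon>0$.

**Theorem 2.** *If no right limit of $a$ lies in $\mathcal E$, then $a$ is uniformly ionizing. In particular, the following are uniformly ionizing.*

(a) *Every real nonconstant $a=\sum_j\gamma_je^{i\omega_jt}$ with arbitrary distinct real frequencies, if the sum is finite or, more generally, if $\sum_j|\gamma_j|e^{N|\omega_j|}<\infty$ for all $N$.*

(b) *Every bounded step function whose steps have lengths in $[\varepsilon,1/\varepsilon]$ and whose jumps have size at least $\varepsilon$, for some $\varepsilon>0$.*

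*Moreover, the uniformly ionizing functions form an open dense subset of real $L^\infty(0,\infty)$.*

Part (a) needs no smallness, Diophantine or golden rule condition.

Now let $a(t)=\alpha(e^{i\omega t})$, where $\omega>0$ and $\alpha=\sum C_n\zeta^n\in L^\infty(\mathbb T)$ is real and nonconstant. Set
$$\mathcal M=\{z\in H^2(\mathbb D):\alpha z\in H^2(\mathbb D)\}.$$
The Fourier coefficients of $\alpha z$ satisfy $(\alpha z)_{-n-1}=\sum_{j\ge0}z_j\overline{C_{n+1+j}}$. So $\mathcal M$ is the orthogonal complement of the span in (g), and (g) fails exactly when some $z\in\mathcal M$ has $z(0)\ne0$.

In that case $\tilde\alpha=(\alpha z)/z$ is meromorphic in $\mathbb D$, has boundary values $\alpha$, and does not depend on $z$. It is a pseudocontinuation in the sense of [13]. Write $\tilde\alpha=\sum_{n\ge0}c_n\zeta^n$ near $0$.

Call $(\alpha,\omega)$ *exceptional* if (g) fails, $c_0\in[0,\infty)$, and the sequence defined by
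$$z_0=1,\qquad\Big(\sqrt{c_0^2+n\omega}-c_0\Big)z_n=\sum_{j=1}^nc_jz_{n-j}\quad(n\ge1)\tag{3}$$
satisfies $\sum n|z_n|^2<\infty$.

**Theorem 3.**

(a) *The function $a$ is uniformly ionizing if and only if $(\alpha,\omega)$ is not exceptional.*

(b) *If $(\alpha,\omega)$ is exceptional and $c_0=0$, complete ionization still holds.*

(c) *If $(\alpha,\omega)$ is exceptional and $c_0>0$, there is exactly one Floquet bound state up to scalars, namely*
$$\Psi(t,x)=\sum_{n\ge0}z_ne^{i\xi_nt-\sqrt{\xi_n}|x|},\qquad\xi_n=c_0^2+n\omega.$$
*For every $\phi$, $\psi(t)-\|\Psi(0)\|^{-2}\langle\phi,\Psi(0)\rangle\Psi(t)\to0$ in $L^2_{\rm loc}$. Moreover, $P(t)\to0$ if and only if $\phi\perp\Psi(0)$.*

(d) *For fixed $\alpha$, the exceptional frequencies form a finite set or a sequence tending to $0$. Infinite sequences do occur. For fixed $\omega$ and real nonconstant $\eta\in L^\infty(\mathbb T)$, each bounded interval contains only finitely many $r\ne0$ for which $(1+r\eta,\omega)$ is exceptional.*

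Part (a) contains the main theorem of [1]. Part (d) applies to every profile. In particular, every nonconstant periodic profile ionizes at all sufficiently small nonzero amplitudes.

Finally, let $\mathcal B_M$ be the ball of radius $M$ in real $L^\infty(\mathbb R)$, with its compact metrizable weak-* topology.

**Theorem 4.** *Let $a$ be random, with law $\mathbb P$ on $\mathcal B_M$ invariant and ergodic under translations. Suppose that $a$ is not almost surely a Borel function of $a|_{(-\infty,0)}$. Then almost surely, for all $\phi$ and $L$,*
$$\frac1T\int_0^T\|\psi(t)\|^2_{L^2(-L,L)}\,dt\to0\qquad(T\to\infty).$$

No Markov or mixing assumption is made, but the conclusion here is only in time average.

**Sources of ideas.** Closing the radiating channels by taking an imaginary part comes from [1]. The use of right limits is modelled on Last–Simon [14] and Remling [15], and the determinism argument on Kotani [16]. Lemma 8 is a block version of Jaffard's theorem [17], proved by Brandenburg's spectral radius argument [18].

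## 2. The integral equation

Inner products are linear in the first argument. Let $m(t)=\min(t^{-1/2},t^{-3/2})$ for $t>0$, and $m(t)=0$ otherwise. Then $m*m$, $m*\rho$ and $\rho*\rho$ are all at most $C\rho$. Since $(m*|f|)^2\le\|m\|_1\,m*|f|^2$, convolution with $m$ is bounded on $X$. The same holds for convolution with a Schwartz function.

As reference operator we take the *repulsive* Hamiltonian $H=-\partial_x^2+2\delta$. Its spectrum is purely absolutely continuous. The kernel of $e^{-itH}$ is [19]
$$S(t;x,y)=\int_0^\infty e^{-v}\big[G(t,x-y)-G(t,|x|+|y|+v)\big]dv,\qquad G(t,x)=\frac{e^{ix^2/4t}}{\sqrt{4\pi it}}.$$
Using $|e^{i\theta}-e^{i\theta'}|\le\min(2,|\theta-\theta'|)$ gives
$$|S(t;x,y)|\le C\min\big(|t|^{-1/2},\langle x\rangle\langle y\rangle|t|^{-3/2}\big).\tag{4}$$

Put $k_x(t)=2iS(t;x,0)1_{t>0}$ and $k=k_0$. Then
$$\hat k_x(\xi)=\frac{e^{-\kappa(\xi)|x|}}{1+\kappa(\xi)},\qquad \lim_{t\to\infty}t^{3/2}k_x(t)=\frac{\langle x\rangle}{\sqrt{4\pi i}}.\tag{5}$$
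The first formula follows by Laplace transform from $(H+\kappa^2)e^{-\kappa|x|}=2(1+\kappa)\delta$. The second follows by expanding $G$. Thus $Kf=k*f$ with $|k|\le Cm$.

The map $K:X\to L^2(-L,L)$ is compact. Indeed, the contribution of $f1_{|t|>R}$ is $O(R^{-1/4})\|f\|_X$ for large $R$, and convolution with an $L^1$ function is compact between bounded intervals.

Let $(\Gamma\phi)(t)=(e^{-itH}\phi)(0)$. The operator $\Gamma\Gamma^*$ is convolution with $S(\cdot\,;0,0)\in L^1$. Hence $\Gamma:L^2(dx)\to L^2(dt)$ is bounded, $K-K^*=2i\Gamma\Gamma^*$, and
$$\|\Gamma^*f\|^2=\operatorname{Im}\langle Kf,f\rangle=\frac1{2\pi}\int_{-\infty}^0\frac{|\xi|^{1/2}}{1+|\xi|}|\hat f(\xi)|^2d\xi.\tag{6}$$
Let $h$ be the Schwartz function with $\hat h(\xi)=e^{\xi+1/\xi}1_{\xi<0}$. By (6),
$$\|h*f\|_2\le C\|\Gamma^*f\|.\tag{7}$$

Put $q=1+a$ and $\varphi(t)=e^{itH}\psi(t)$. As in [1], we understand (1) through Duhamel's formula. With initial time $s$ and $w(t)=\psi(t,0)1_{t>s}$, it reads
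$$w=1_{t>s}\Gamma\varphi(s)+Kqw,\qquad\varphi(t)=\varphi(s)+2i\Gamma^*(1_{(s,t)}qw).\tag{8}$$
In the $x$ variable the second equation is
$$\psi(t,x)=\big(e^{-i(t-s)H}\psi(s)\big)(x)+\int_s^tk_x(t-\tau)q(\tau)w(\tau)\,d\tau.\tag{9}$$

The first equation in (8) is a weakly singular Volterra equation. It is uniquely solvable in $L^1_{\rm loc}[s,\infty)$ and in $L^2_{\rm loc}[s,\infty)$ by the Neumann series. Its inverse is $I+\mathcal Lq$, where $\mathcal L$ has kernel
$$\ell=\sum_{n\ge1}\ell_n,\qquad\ell_1(t,s)=k(t-s),\qquad\ell_{n+1}(\cdot,s)=Kq\,\ell_n(\cdot,s).$$
This kernel vanishes for $t<s$, and $|\ell(t,s)|\le C(t-s)^{-1/2}$ for $0<t-s\le1$.

Equations (8) define a unitary propagator. To see this, put $f=1_{(s,t)}qw$. By (6),
$$\|\varphi(t)\|^2-\|\varphi(s)\|^2=4\operatorname{Im}\langle\Gamma\varphi(s)+Kf,f\rangle=4\operatorname{Im}\int_s^tq|w|^2=0.$$
Also $\Gamma\varphi(t)+K^*f=\Gamma\varphi(s)+Kf$. On $(t,\infty)$, where $K^*f=0$, this identity gives the composition law. On $(s,t)$ it turns (8) into a backward Volterra equation, which gives surjectivity.

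Consequently $\sup_t\|w\|_{L^2(t,t+1)}\le C\|\phi\|$. For $s=0$ we also have, as $t\to\infty$,
$$\|\psi(t)\|_{L^2(-L,L)}\le o(1)+C_L\sum_{j\ge1}\rho(j)\|w\|_{L^2(t-j,t-j+1)}.\tag{10}$$
Indeed, the first term of (9) decays locally by (4) and density. In the integral, use the boundedness of $\Gamma^*$ for $\tau>t-1$, and (4) for $\tau<t-1$.

Finally, (8) and (9) give the kernel, which is continuous in $x,y$:
$$U(t,s;x,y)=S(t-s;x,y)+\frac1{2i}\int_s^tk_x(t-\tau)q(\tau)\big[(I+\mathcal Lq)k_y(\cdot-s)\big](\tau)\,d\tau.\tag{11}$$
In particular $2iU(t,s;0,0)=\ell(t,s)$.

## 3. Dark states

**Lemma 5.** *Let $b_n\to b$ in $\mathcal B_M$, let $w_n$ be bounded in $X$, and put $f_n=(1+b_n)w_n$. Suppose $w_n-Kf_n\to0$ and $h*f_n\to0$ in $X$. Then a subsequence of $w_n$ converges weakly in $X$ and strongly in $L^2_{\rm loc}$, either to $0$ or to a dark state for $b$.*

*Proof.* Pass to a subsequence along which $w_n\rightharpoonup w$ and $f_n\rightharpoonup f$ in $X$. Local compactness of $K$ gives $w_n\to w=Kf$ in $L^2_{\rm loc}$. This strong convergence and the weak-* convergence of $b_n$ give $f=(1+b)w$. Finally $h*f=0$, and $\hat h\neq0$ on $(-\infty,0)$, so $\operatorname{spec}f\subset[0,\infty)$. ∎

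Let $\mathcal D_{M,N}$ be the set of $b\in\mathcal B_M$ that have a dark state with $\|w\|_{L^2(0,1)}=1$ and $\|w\|_X\le N$. By Lemma 5 this set is compact.

In §§3–5 we extend $a$ by $-1$ for $t<0$, so that $q=0$ there.

**Lemma 6.** *There is an absolute constant $N_0$ with the following property. If $\|a\|_{L^\infty(0,\infty)}\le M$ and $A$ is not bounded below on $L^2(0,\infty)$, then there are integers $j_n\to\infty$ such that $a(\cdot+j_n)$ converges weak-\* to an element of $\mathcal D_{M,N_0}$.*

*Proof.* Take $w_n\in L^2(0,\infty)$ with $\|w_n\|_2=1$ and $Aw_n\to0$, and let $f_n=qw_n$. Since $\langle w_n,f_n\rangle$ is real,
$$\operatorname{Im}\langle Kf_n,f_n\rangle=-\operatorname{Im}\langle Aw_n,f_n\rangle\to0.$$
By (6) and (7), the function $e_n=|Aw_n|^2+|h*f_n|^2$ satisfies $\int e_n<\varepsilon_n$ for some $\varepsilon_n\to0$.

Set $N_0^2=2\sup_t\sum_{j\in\mathbb Z}\rho(t-j)$. Then
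$$\sum_j\int\rho(t-j)\Big(|w_n|^2+\frac{e_n}{\varepsilon_n}\Big)dt<N_0^2=\sum_jN_0^2\int_j^{j+1}|w_n|^2dt.$$
So the strict inequality holds between the terms of some index $j=j_n$, and necessarily $j_n\ge0$.

Translate $w_n$ by $j_n$ and normalize it in $L^2(0,1)$. The resulting functions have $X$-norm at most $N_0$. The two error terms in Lemma 5 have $X$-norm at most $N_0\sqrt{\varepsilon_n}$. Along a subsequence, Lemma 5 gives a limit $b$ with a dark state $w$ satisfying the required bounds.

If $j_n$ had a bounded subsequence, $w$ would vanish on a left half-line. Volterra uniqueness would then give $w=0$. Hence $j_n\to\infty$. ∎

**Lemma 7.**

(a) *If $b$ has a dark state $w$, then $w/(t+i)\in H^2(\mathbb C_+)$ and $b\in\mathcal E$.*

(b) *Two elements of $\mathcal E$ that agree on a set of positive measure are equal.*

(c) *An element of $\mathcal E$ that extends to an entire function is constant.*

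*Proof.* (a) Let $f=(1+b)w$. We claim that $\operatorname{spec}w=\operatorname{spec}f$. The two sets agree away from $0$, because $\hat k$ is smooth and nonzero there.

Suppose one of them omits $0$. Then both omit a punctured neighbourhood of $0$. Take a Schwartz function $\chi$ with $\hat\chi$ supported in that neighbourhood and equal to $1$ near $0$. Then $\chi*f$ is a polynomial in $X$, hence a constant $c$, and $\chi*w=Kc=c$. So $0$ lies in both spectra or in neither, which proves the claim.

Let $\sigma=\min\operatorname{spec}w\ge0$. If $F\in X$ has spectrum in $[0,\infty)$, then $F/(t+i)\in H^2(\mathbb C_+)$. Indeed, this function lies in $L^2$, and its Fourier transform solves $y'+y=0$ on $(-\infty,0)$, so it vanishes there.

Therefore $g=e^{-i\sigma t}w/(t+i)$ and $bg$ both lie in $H^2(\mathbb C_+)$. Factor $g=\Theta O$ with $\Theta$ inner and $O$ outer. Since $\sigma\in\operatorname{spec}w$, the function $\Theta$ has no factor $e^{i\varepsilon z}$. The quotient $(bg)/O$ lies in the Smirnov class and has bounded boundary values $\Theta b$. By Smirnov's maximum principle it lies in $H^\infty$.

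(b) The function $\Theta_1\Theta_2(b_1-b_2)\in H^\infty$ vanishes on a set of positive measure, so it is zero.

(c) By boundary uniqueness, $\Theta(z)b(z)$ coincides in $\mathbb C_+$ with an $H^\infty$ function. So $\log^+|b|\le C-\log|\Theta|$ there. Since $\Theta$ has no exponential factor, the mean type formula [20, Ch. 1] gives
$$R^{-1}\int_0^\pi\log|\Theta(Re^{i\theta})|\sin\theta\,d\theta\to0.$$
The same limit therefore holds with $\log^+|b|$ in place of $\log|\Theta|$. As $b$ is bounded on $\mathbb R$, the Phragmén–Lindelöf principle in this integral form [20, Theorem 1] shows that $b$ is bounded in $\mathbb C_+$. By reflection it is bounded in $\mathbb C$, hence constant. ∎

## 4. Proof of Theorem 1

For an operator $Y$ on $L^2(0,\infty)$ put
$$Y_{jl}=1_{(j,j+1)}Y1_{(l,l+1)},\qquad[Y]=\sup_{j,l}\|Y_{jl}\|/\rho(j-l).$$

**Lemma 8.** *If $A$ is invertible and $[A]<\infty$, then $[A^{-1}]<\infty$.*

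*Proof.* We have $\|Y\|\le C[Y]$, $[YY']\le C[Y][Y']$ and $[Y^*]=[Y]$. So, after rescaling the norm, the operators with $[Y]<\infty$ form a Banach algebra.

In each term of $(Y^2)_{jl}=\sum_nY_{jn}Y_{nl}$, one of $|j-n|$ and $|n-l|$ is at least $|j-l|/2$. Hence
$$[Y^2]\le C[Y]\sum_{n\in\mathbb Z}\min\big(\|Y\|,[Y]\rho(n)\big)\le C[Y]^{7/4}\|Y\|^{1/4},$$
because $\sum\rho(n)^{3/4}<\infty$. Apply this to $Y^n$ and take $n$-th roots. The spectral radius $\nu=\lim[Y^n]^{1/n}$ satisfies $\nu^2\le\nu^{7/4}\|Y\|^{1/4}$, so $\nu\le\|Y\|$.

For $Y=I-A^*A/\|A\|^2$ we have $\|Y\|<1$. Thus $A^{-1}=\|A\|^{-2}\sum_nY^nA^*$ converges in the algebra. ∎

**(i) ⇒ (ii).** This follows from Lemma 6.

**(ii) ⇒ (iii).** For $\varepsilon>0$ let $A_\varepsilon=I-K(q+i\varepsilon)$. With $f=(q+i\varepsilon)w$, (6) gives
$$\operatorname{Im}\langle(q-i\varepsilon)A_\varepsilon w,w\rangle=\operatorname{Im}\langle w-Kf,f\rangle\le-\varepsilon\|w\|^2.$$
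By the Lax–Milgram lemma, $A_\varepsilon$ is invertible on $L^2(0,\infty)$. The operator $A$ is bounded below and is a norm limit of invertible operators, so it is invertible. By Volterra uniqueness, $A^{-1}=I+\mathcal Lq$. Since $|k|\le Cm$, we have $[A]<\infty$, and Lemma 8 gives $[A^{-1}]<\infty$.

Now $|\ell_2(t,s)|+|\ell_3(t,s)|\le C\rho(t-s)$, and
$$\ell(t,s)=(\ell_1+\ell_2+\ell_3)(t,s)+\int\ell_2(t,\tau)q(\tau)\big[A^{-1}\ell_2(\cdot,s)\big](\tau)\,d\tau.$$
The integral is at most $C\sum_{j,l}\rho(t-j)\rho(j-l)\rho(l-s)\le C\rho(t-s)$ in modulus. Therefore
$$|\ell(t,s)|\le Cm(t-s)\qquad(t>s\ge0).\tag{12}$$
Inserting (4) and (12) in (11) gives
$$|U(t,s;x,y)|\le C\langle x\rangle\langle y\rangle(m+m*m+m*m*m)(t-s),$$
which implies (iii).

**(iii) ⇒ (i).** Taking $x=y=0$ and using the short-time bound on $\ell$ gives (12).

Let $q_n=q(\cdot+s_n)\to1+b$ weak-*, with $s_n\to\infty$. Suppose $w\in X$ solves $w=K(1+b)w$. Put $w_n=1_{t>-s_n}w$ and
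$$g_n=w_n-Kq_nw_n=(w_n-w)+K\big[(1+b-q_n)w\big].$$
The bracket tends to $0$ weakly in $X$, so $g_n\to0$ in $L^2_{\rm loc}$. Also $|g_n|\le|w|+Cm*|w|\in X$, so $g_n\to0$ in $X$. By (12), $|w_n|\le|g_n|+Cm*|g_n|$. Hence $w_n\to0$ in $X$, and $w=0$.

**Ionization and scattering.** Since $w=A^{-1}1_{t>0}\Gamma\phi\in L^2$, complete ionization follows from (10). By (8), $e^{itH}\psi(t)$ converges in $L^2$.

The resolvents of $H$ and $-\partial_x^2$ differ by a rank-one operator. By the Kuroda–Birman theorem [21, Theorem XI.9], their wave operators exist and are complete. This gives $\phi_+$. The bound $P(t)=O(t^{-3})$ is immediate from (iii).

**The asymptotics (2).** Let $\langle x\rangle\phi\in L^1$ and
$$w_1=1_{t>0}\Gamma\phi=\frac1{2i}\int k_y\,\phi(y)\,dy.$$
By (4) and (12), $|w|\le Cm$, so $v=t^{3/2}w$ is bounded. We have
$$(Av)(t)=t^{3/2}w_1(t)+\int_0^t(t^{3/2}-\tau^{3/2})k(t-\tau)q(\tau)w(\tau)\,d\tau.$$
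For $\tau>t/2$ the integrand is $O(t^{-1}(t-\tau)^{-1/2})$, which contributes $O(t^{-1/2})$. For $\tau<t/2$, and for the first term, use (5) and dominated convergence. This gives
$$(Av)(t)\to\Lambda(\phi):=\frac1{\sqrt{4\pi i}}\Big(\frac1{2i}\int\langle y\rangle\phi\,dy+\int_0^\infty qw\,d\tau\Big).$$

By (12), $A$ and $A^{-1}$ preserve both the bounded functions and the bounded functions tending to $0$. Thus $v=\Lambda(\phi)u+o(1)$ with $u=A^{-1}1_{t>0}$, and $u$ does not tend to $0$.

Finally, (4) gives $\|k_y\|_1\le C\langle y\rangle^{1/2}$, so $\|w\|_1\le C\int\langle y\rangle^{1/2}|\phi|\,dy$. For $\phi=1_{(R,R+1)}$ with $R$ large, the first term of $\Lambda(\phi)$ dominates. So $\Lambda\ne0$. ∎

## 5. Proof of Theorem 2

The first assertion follows from Theorem 1 and Lemma 7(a).

In case (a), every right limit has the form $\sum\gamma_j'e^{i\omega_jt}$ with $|\gamma'_j|=|\gamma_j|$. It is entire and nonconstant, so it is not in $\mathcal E$ by Lemma 7(c).

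In case (b), a diagonal argument on the jump times and values shows that every right limit is a step function of the same kind. It is nonconstant but agrees with a constant on an interval. Constants lie in $\mathcal E$, so Lemma 7(b) shows that the limit does not.

Openness follows from condition (ii) of Theorem 1, because $A$ depends continuously on $a\in L^\infty$.

For density, fix any nonzero real $\chi\in L^\infty$ supported in $[0,\frac12]$, as small as we like. Let $M=\|a\|_\infty+\|\chi\|_\infty$. Let $Z$ be the weak-* compact set of restrictions to $(0,1)$ of elements of $\mathcal D_{M,N_0}$. By Lemma 7(a,b), the sets $Z$ and $Z-\chi$ are disjoint.

Choose a translation-invariant metric on the vector space $L^\infty(0,1)$ that induces the weak-* topology on bounded sets. The two compact sets are at distance at least $2\varepsilon$ for some $\varepsilon>0$. Hence, for every $v$, at least one of $v$ and $v+\chi$ has distance at least $\varepsilon$ from $Z$.

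We can therefore choose $\sigma_j\in\{0,1\}$ so that
$$a'=a+\sum_{j\ge0}\sigma_j\chi(\cdot-j)$$
satisfies $\operatorname{dist}\big(a'(\cdot+j)|_{(0,1)},Z\big)\ge\varepsilon$ for every $j\ge0$. No sequence of integer translates of $a'$ with $j\to\infty$ can then converge to an element of $\mathcal D_{M,N_0}$. By Lemma 6, $a'$ is uniformly ionizing. ∎

## 6. Proof of Theorem 3

In this section $q$ is periodic on all of $\mathbb R$, with period $T=2\pi/\omega$, and $A=I-Kq$ acts on the whole line.

For $g\in L^2(0,T)$ and $n\ge0$ put $A_ng=(Ag)(\cdot+nT)|_{(0,T)}$. Then $\|A_n\|\le C\rho(n)$. For $|\lambda|=1$, the operator
$$\mathcal A(\lambda)=\sum_{n\ge0}\lambda^{-n}A_n$$
represents $A$ on functions with $w(t+T)=\lambda w(t)$. It is the identity plus a compact operator, and it is norm continuous in $\lambda$.

### Step 1. The kernel of $\mathcal A(\lambda)$, and part (a)

Let $\lambda=e^{i\mu T}$ and $\xi_n=\mu+n\omega$. Write $w=\sum z_ne^{i\xi_nt}$ and $qw=\sum f_ne^{i\xi_nt}$, with square-summable coefficients. The equation $Aw=0$ says $z_n=\hat k(\xi_n)f_n$. With $z=\sum z_n\zeta^n$, this is
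$$(\alpha z)_n=\kappa(\xi_n)z_n\qquad(n\in\mathbb Z).\tag{13}$$

The sum $\sum z_n\overline{f_n}$ is the mean of $q|w|^2$, so it is real. Hence $\sum\operatorname{Im}\hat k(\xi_n)|f_n|^2=0$, and $z_n=0$ whenever $\xi_n<0$.

If $w\ne0$, we can therefore shift $\mu$ by a multiple of $\omega$ and normalize so that $\mu\ge0$, $z_0=1$, and $z_n=0$ for $n<0$. Then (13) shows that $z\in\mathcal M$ and $\sum n|z_n|^2<\infty$. In particular (g) fails. Comparing Taylor coefficients in
$$\tilde\alpha z=\sum_{n\ge0}\sqrt{\xi_n}\,z_n\zeta^n$$
gives $c_0=\sqrt\mu$ and (3). So the pair is exceptional.

Conversely, suppose the pair is exceptional and put $\mu=c_0^2$. The last identity holds near $0$ by (3). It therefore holds in $\mathbb D$, and almost everywhere on $\mathbb T$. This is (13).

If the pair is not exceptional, every $\mathcal A(\lambda)$ is thus injective, hence invertible. Taking Fourier series on $L^2(\mathbb R)=\ell^2(\mathbb Z;L^2(0,T))$ shows that $A$ is invertible there. So condition (ii) of Theorem 1 holds.

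If the pair is exceptional, $\mathcal A(\lambda)$ is invertible except at $\lambda_*=e^{ic_0^2T}$. The kernel at $\lambda_*$ is spanned by
$$w_*=\sum_{n\ge0}z_ne^{i(c_0^2+n\omega)t}.$$
This is a dark state for $a$, and $a$ is its own right limit. This proves (a).

### Step 2. The singular subspace

Assume the pair is exceptional. Let $V=U(T,0)$, and let $\mathcal H_s$ be the orthogonal complement of its absolutely continuous subspace.

For $\phi\in L^2$, let $w_\phi\in X$ be the value at $x=0$ of the solution on the whole time axis. Put $B\phi=w_\phi|_{(0,T)}$, so that $w_\phi(\cdot+nT)|_{(0,T)}=BV^n\phi$. The operator $1_{(0,T)}\Gamma\Gamma^*1_{(0,T)}$ is compact, so $B$ is compact by (8).

If $\phi\perp\mathcal H_s$, then $V^n\phi\rightharpoonup0$ by the Riemann–Lebesgue lemma. Hence $BV^n\phi\to0$, and (10) gives $\psi(t)\to0$ in $L^2_{\rm loc}$. It remains to identify $\mathcal H_s$.

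By (8), $A(1_{t>s}w_\phi)=1_{t>s}\Gamma\varphi(s)$. Letting $s\to-\infty$ gives $\|Aw_\phi\|_{L^2(\mathbb R)}\le\|\Gamma\|\|\phi\|$. The bounded map $\phi\mapsto Aw_\phi$ intertwines $V$ with translation by $T$ on $L^2(\mathbb R)$, so it also intertwines their spectral projections. Translation has purely absolutely continuous spectrum. Therefore
$$Aw_\phi=0,\quad\text{and hence}\quad\sum_{n\ge0}A_nBV^{-n}\phi=0,\qquad\phi\in\mathcal H_s.\tag{14}$$

The map $\phi\mapsto w_\phi$ is injective on $\mathcal H_s$. Indeed, $w_\phi=0$ implies $V^n\phi=e^{-inTH}\phi$ for all $n$. The spectral measure of $\phi$ is then absolutely continuous, so $\phi=0$.

Let $J$ be an arc around a point $\lambda\ne\lambda_*$. Let $Q$ be the orthogonal projection onto the part of $\mathcal H_s$ with spectrum in $J$. By (14),
$$\mathcal A(\lambda)BQ=\sum_nA_nBQ(\lambda^{-n}-V^{-n})Q.$$
Consequently
$$\|BQ\|\le\|\mathcal A(\lambda)^{-1}\|\Big(\sum_n\|A_n\|\min(2,n|J|)\Big)\|BQ\|.$$
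For short $J$ this forces $BQ=0$. The range of $Q$ is invariant under $V^{\pm1}$, so injectivity gives $Q=0$.

Thus $\mathcal H_s=\ker(V-\lambda_*)$. By (14) and Step 1, $w_\phi$ is a multiple of $w_*$ for each $\phi\in\mathcal H_s$. Hence $\dim\mathcal H_s\le1$.

### Step 3. Parts (b) and (c)

Let $c_0=0$, and suppose $\phi\in\mathcal H_s$ has $w_\phi=w_*$. Then $V\phi=\phi$. Let $s=-nT\to-\infty$ in (9). The first term tends to $0$ locally, so $\psi(t,x)=(k_x*qw_*)(t)$ almost everywhere. Averaging over a period and using (5),
$$\frac1T\int_0^T\psi(t,x)\,dt=\hat k_x(0)f_0=1.$$
The left side lies in $L^2(dx)$, which is a contradiction. So $\mathcal H_s=\{0\}$, and (b) follows.

Let $c_0>0$. The series for $\Psi$ converges in $L^2(dx)$ uniformly in $t$, because $\sum|z_n|\xi_n^{-1/4}<\infty$ by the Cauchy–Schwarz inequality. Its $n$-th term satisfies
$$i\partial_t\Psi_n=H\Psi_n-2(1+\sqrt{\xi_n})z_ne^{i\xi_nt}\delta.$$
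By (13), $\sum(1+\sqrt{\xi_n})z_ne^{i\xi_nt}=qw_*$ in $L^2_{\rm loc}$. Summing the Duhamel formulas for the $\Psi_n$ shows that $\Psi$ and $w_*$ satisfy (8). Hence $\mathcal H_s=\mathbb C\Psi(0)$, and Step 2 gives the stated convergence.

Finally,
$$\langle\Psi(t),u_b\rangle=2\sum_n\frac{z_ne^{i\xi_nt}}{1+\sqrt{\xi_n}}$$
has periodic modulus and is not identically zero. This proves (c).

### Step 4. Part (d)

For real $c$, let $D_{c,\omega}$ be the diagonal operator on $H^2(\mathbb D)$ with entries
$$d_0=0,\qquad d_n=\sqrt{c^2+n\omega}-c>0\quad(n\ge1).$$
An exceptional pair gives a nonzero $z\in\mathcal M$ with $D_{c_0,\omega}z=(\alpha-c_0)z$. Equivalently $Fz=0$, where
$$F:\mathcal M\to H^2(\mathbb D),\qquad Fz=z-(D_{c_0,\omega}+1)^{-1}(\alpha-c_0+1)z.$$

The subspace $\mathcal M$ is closed. It does not contain $1$, because $\alpha$ is real and nonconstant. So there is $\varepsilon>0$ with $\|z-z_0\|\ge\varepsilon\|z\|$ on $\mathcal M$. Since $\|D_{c_0,\omega}z\|\ge d_1\|z-z_0\|$, the operator $F$ is injective whenever
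$$\varepsilon\Big(\sqrt{c_0^2+\omega}-c_0\Big)>\|\alpha-c_0\|_\infty.\tag{15}$$

The operator $(D_{c,\omega}+1)^{-1}$ is compact and is real-analytic in norm for $(c,\omega)\in\mathbb R\times(0,\infty)$. So in each of the two families below, $F^*F$ is a real-analytic family of operators on $\mathcal M$ of the form identity plus compact. By the analytic Fredholm theorem [21, Theorem VI.14], if it is injective at one parameter value, its noninjective values have no accumulation point in the parameter interval.

*Frequencies.* Fix $\alpha$. We may assume that (g) fails and $c_0\ge0$. Then (15) holds for all large $\omega$. So the exceptional frequencies are bounded and can accumulate only at $0$.

*Amplitudes.* Let $\alpha=1+r\eta$. We may assume that $\eta$ fails (g) and that $\tilde\eta(0)$ is real, since otherwise no $r\neq0$ is exceptional. Then $c_0=1+r\tilde\eta(0)$, and $\mathcal M$ is the same for all $r\neq0$. With this fixed $\mathcal M$, the family $F$ is defined for all $r\in\mathbb R$, and (15) holds at $r=0$. So the exceptional amplitudes have no accumulation point in $\mathbb R$.

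*An infinite exceptional set.* We use the profiles of [1], up to the sign of $r$. For $0<\beta<1$ and $0<r\le1$ let
$$\alpha=1-r+rp,\qquad p(\zeta)=\sum_{n\in\mathbb Z}\beta^{|n|}\zeta^n=\frac{(1-\beta^2)\zeta}{(1-\beta\zeta)(\zeta-\beta)}.$$
Here $c_0=1-r$. Let $\mathcal T\ge\min p>0$ be the Toeplitz operator with symbol $p$.

The self-adjoint operator $D_{c_0,\omega}-r\mathcal T$ has compact resolvent. By the min–max principle, its $j$-th eigenvalue is continuous in $\omega$ and negative for small $\omega$. For $j\ge2$ it is positive for large $\omega$. Each kernel is finite-dimensional, so the operator has a nontrivial kernel for infinitely many $\omega$.

For $z$ in such a kernel, the zeroth component of the equation reads $\sum\beta^nz_n=0$, that is, $z(\beta)=0$. Then $pz\in H^2(\mathbb D)$, so $\mathcal Tz=pz$ and (13) holds with $\mu=c_0^2$. By Step 1 these frequencies are exceptional. The choices $r=1$ and $r<1$ show that cases (b) and (c) both occur. ∎

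## 7. Proof of Theorem 4

By Lemma 7(a), a dark state cannot vanish on $(0,1)$. So $\mathcal D=\bigcup_{N\in\mathbb N}\mathcal D_{M,N}$ is the set of all $b\in\mathcal B_M$ that have a dark state. It is σ-compact and translation invariant.

Restriction to $(-\infty,0)$ is continuous, and it is injective on $\mathcal D$ by Lemma 7(a,b). Its inverse is continuous on the image of each $\mathcal D_{M,N}$, hence Borel on the image of $\mathcal D$. The hypothesis therefore excludes $\mathbb P(\mathcal D)=1$. By ergodicity, $\mathbb P(\mathcal D)=0$.

By the ergodic theorem, for almost every $a$ the empirical distribution of the translates $a(\cdot+s)$, $0\le s\le T$, converges weakly to $\mathbb P$. Fix such an $a$ and any $\phi$.

The translates of $w$ are bounded in $X$, and $w-Kqw=1_{t>0}\Gamma\phi\in L^2$. By (8) and unitarity, $\|\Gamma^*(1_{(0,t)}qw)\|\le\|\phi\|$ for all $t$. So (7) and Fatou's lemma give $h*(qw)\in L^2$. The translates of an $L^2$ function tend to $0$ in $X$. Thus Lemma 5 applies to $w(\cdot+s_n)$ whenever $s_n\to\infty$ and $a(\cdot+s_n)$ converges.

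For $\varepsilon>0$ let
$$E_\varepsilon=\{s\ge0:\|w\|_{L^2(s,s+1)}\ge\varepsilon\}.$$
By Lemma 5, all limit points of $a(\cdot+s)$ as $s\to\infty$ in $E_\varepsilon$ lie in a single compact null set $\mathcal D_{M,N}$. The upper density of $E_\varepsilon$ is therefore at most the $\mathbb P$-measure of any closed neighbourhood of that set. So it is zero.

Hence the bounded function $s\mapsto\|w\|_{L^2(s,s+1)}$ tends to $0$ in time average. Estimate (10) and the bound $\|\psi(t)\|_2=\|\phi\|_2$ complete the proof. ∎

## References

1. O. Costin, R. D. Costin, J. L. Lebowitz, A. Rokhlenko, *Evolution of a model quantum system under time periodic forcing: conditions for complete ionization*, Commun. Math. Phys. 221 (2001), 1–26.
2. O. Costin, R. D. Costin, J. L. Lebowitz, *Nonperturbative time dependent solution of a simple ionization model*, arXiv:1706.07129.
3. M. Correggi, G. Dell'Antonio, R. Figari, A. Mantile, *Ionization for three dimensional time-dependent point interactions*, Commun. Math. Phys. 257 (2005).
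4. W. Borrelli, R. Carlone, L. Tentarelli, *Complete ionization for a non-autonomous point interaction model in d = 2*, Commun. Math. Phys. 395 (2022), 963–1005.
5. O. Costin, R. D. Costin, J. L. Lebowitz, *Time asymptotics of the Schrödinger wave function in time-periodic potentials*, J. Stat. Phys. 116 (2004).
6. A. Galtbayar, A. Jensen, K. Yajima, *Local time-decay of solutions to Schrödinger equations with time-periodic potentials*, J. Stat. Phys. 116 (2004).
7. A. Soffer, M. I. Weinstein, *Nonautonomous Hamiltonians*, J. Stat. Phys. 93 (1998).
8. E. Kirr, M. I. Weinstein, *Parametrically excited Hamiltonian partial differential equations*, SIAM J. Math. Anal. 33 (2001).
9. A. Soffer, X. Wu, *Local decay estimates*, arXiv:2211.00500.
10. G. Stewart, A. Soffer, *Weakly localized states of one dimensional Schrödinger equations have localized energy*, arXiv:2510.16283.
11. C.-A. Pillet, *Some results on the quantum dynamics of a particle in a Markovian potential*, Commun. Math. Phys. 102 (1985).
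12. W. Schlag, *Dispersive estimates for Schrödinger operators: a survey*, Ann. of Math. Stud. 163 (2007).
13. R. G. Douglas, H. S. Shapiro, A. L. Shields, *Cyclic vectors and invariant subspaces for the backward shift operator*, Ann. Inst. Fourier 20 (1970).
14. Y. Last, B. Simon, *The essential spectrum of Schrödinger, Jacobi, and CMV operators*, J. Anal. Math. 98 (2006).
15. C. Remling, *The absolutely continuous spectrum of Jacobi matrices*, Ann. of Math. 174 (2011).
16. S. Kotani, *Ljapunov indices determine absolutely continuous spectra of stationary random one-dimensional Schrödinger operators*, in Stochastic Analysis, North-Holland, 1984.
17. S. Jaffard, *Propriétés des matrices « bien localisées » près de leur diagonale et quelques applications*, Ann. Inst. H. Poincaré Anal. Non Linéaire 7 (1990).
18. L. H. Brandenburg, *On identifying the maximal ideals in Banach algebras*, J. Math. Anal. Appl. 50 (1975).
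19. B. Gaveau, L. S. Schulman, *Explicit time-dependent Schrödinger propagators*, J. Phys. A 19 (1986).
20. L. de Branges, *Hilbert Spaces of Entire Functions*, Prentice-Hall, 1968.
21. M. Reed, B. Simon, *Methods of Modern Mathematical Physics*, vols. I and III, Academic Press.
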